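\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}

\floatstyle{ruled}
\newfloat{algorithm}{t}{loa}
\floatname{algorithm}{Algorithm}

\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\dF}{d_{\mathcal F}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\title{Integration in Finite Terms for Solutions of\\ First Order Algebraic Differential Equations}
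\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we prove that integration in finite terms is decidable over every finitely generated differential field of transcendence degree two over its field of constants $\Qbar$. This covers all integrands that are algebraic in $x$ and $y(x)$, where $y$ is a transcendental solution of a first order algebraic differential equation without a rational first integral. The main result is an explicit bound for the pole orders of an antiderivative along invariant algebraic curves. It is linear in the degree of the integrand, and it replaces the heuristic degree bounds of the Risch--Norman method by proved ones for all these fields. The algorithm is uniform in the field once its finitely many invariant algebraic curves are given. For a fixed planar vector field and a rational integrand of degree $n$, it reduces to one factorization and one linear system of size $O(n^2)$.

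\medskip\noindent
\emph{Keywords:} Integration in finite terms, Risch--Norman method, Degree bound, Invariant algebraic curve, Foliation
\end{abstract}

\section{Introduction}

The problem of integration in finite terms, which goes back to Liouville, asks whether a given function has an elementary antiderivative. It is one of the founding problems of differential algebra and of symbolic computation. Risch solved it for transcendental elementary functions and outlined the general elementary case \cite{risch69,risch70}. Trager gave an algorithm for algebraic functions \cite{trager}, and Bronstein gave one for arbitrary elementary functions \cite{bronstein90}. Singer, Saunders and Caviness treated a class of Liouvillian extensions \cite{ssc}, and further special functions were added by Bronstein \cite{bronsteinbook} and Raab \cite{raab}.

These algorithms depend on the particular shape of the equations that define the generators of the field. Much less is known for a function $y$ defined by an arbitrary first order equation $P(x,y,y')=0$, for instance an Abel equation. Combot studied the integrals $\int G(x,y)\,dx$ with $y'=F(x,y)$ and gave algorithms that take a degree bound as part of the input \cite{combot}. Chen, Kauers, Li, Li and Masser extended Hermite reduction to a wide class of nonlinear first order equations, and reduced the special poles for equations $(y')^2=q(y)$ under an additional hypothesis \cite{ckllm}.

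The Risch--Norman method \cite{norman} applies to arbitrary derivations. It makes an ansatz for the antiderivative and solves a linear system. Bronstein's structure theorem \cite{bronstein07} determines this ansatz except for three things: the special polynomials of the field, their exponents in the denominator, and the degree of the numerator. The first depends only on the field. The other two depend on the integrand and are in general guessed, so a failure of the method proves nothing. Proved bounds are available for certain towers \cite{davenport} and for fields in which a complete reduction system is known \cite{duraab}. Recently, Blake obtained bounds at the places where the leading part of the derivation has no kernel, and at some further places of monomial towers, with guesses remaining elsewhere \cite{blake2,blake3}.

The problem considered in this paper is the following. Let $(K,D)$ be a finitely generated differential field of transcendence degree two over its field of constants $\Qbar$. Given $f\in K$, decide whether $f$ has an antiderivative in an elementary extension of $K$, and find one if it does. The typical case is $K=\Qbar(x,y,y',f)$, where $y$ is a transcendental solution of $P(x,y,y')=0$ and $f$ is algebraic over $\Qbar(x,y)$. The assumption on the constants only excludes a classical case: if $K$ has further constants, it is an algebraic function field of one variable over them, and \cite{risch70,trager} apply.

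We regard $K$ as the function field of a projective surface $S$. The special polynomials and the special places at infinity then become the invariant algebraic curves of $D$, and there are finitely many of them. The difficulty is that a solution $g$ of $Dg=f$ can have a pole of high order along such a curve although $f$ has no pole there (Example~\ref{ex:hidden}). We prove in Theorem~\ref{thm:pole} that this order is at most
\[
 \max\{\kappa(2\kappa a+\ell),\ (2\beta+1)\gamma\},
\]
where $a$ is the degree of the polar divisor of the integrand and $\kappa,\ell,\beta,\gamma$ are explicit invariants of $(S,D)$. In particular,
\[
 \deg g\le c\,(\deg Dg+1)\qquad\text{for all } g\in K,
\]
with $c$ independent of $g$. The proof follows a pole of high order from one invariant curve to the next through the singular points of $D$. If nothing stops it, the pole fills a divisor of self-intersection zero. Fractional powers of $g$ then give so many polar parts of first integrals along this divisor that one of their linear combinations comes from a nonconstant rational first integral.

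Based on this bound, we give an algorithm for elementary integration over $K$, including the parametric version (Theorem~\ref{thm:alg}). Its input contains the list of invariant algebraic curves, which essentially means the algebraic solutions of $P=0$. This list is finite and does not depend on the integrand, so the problem is decidable over each field $K$. We do not give a general method for finding the list. It is known for several classes of equations, and Proposition~\ref{prop:converse} shows that, for planar vector fields, any solution of the parametric problem reveals all of it except at most one curve.

Section 2 collects the facts about elementary extensions and foliations that we use. Section 3 proves the bound for pole orders. Section 4 presents the algorithm and its form for planar vector fields. Section 5 lists some remaining questions.

\section{Preliminaries}

In this section, we fix the notation and recall some standard results. General references are \cite{bronsteinbook} for integration and \cite{brunella,iy} for foliations.

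Throughout, $k$ is an algebraically closed subfield of $\mathbb C$, the field $K$ is finitely generated of transcendence degree two over $k$, and $D$ is a $k$-derivation of $K$ whose field of constants is $k$. In algorithmic statements, $k=\Qbar$.

\subsection{Elementary integrals}

An \emph{elementary extension} of $K$ is a differential field obtained by successively adjoining finitely many algebraic elements, logarithms and exponentials. An element $f\in K$ has an \emph{elementary integral} if it is a derivative in such an extension. Since $k$ is algebraically closed, Liouville's theorem takes the following form.

\begin{theorem}[{\cite[Section 5.5]{bronsteinbook}}]\label{thm:liouville}
An element $f\in K$ has an elementary integral if and only if
\begin{equation}\label{eq:liouville}
 f=Dg+\sum_{i}c_i\frac{Du_i}{u_i}
\end{equation}
for some $g\in K$ and finitely many $u_i\in K^*$ and $c_i\in k$.
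\end{theorem}

\subsection{Foliations and invariant curves}

Let $S$ be a smooth projective surface with function field $K$. By a \emph{curve} we mean a prime divisor $C$ on $S$, and $v_C$ denotes the order along $C$. Near each point, some multiple $X$ of $D$ by an element of $K^*$ is a regular vector field with isolated zeros. We call $X$ a \emph{local generator} of the foliation $\F$ defined by $D$. The zeros of the local generators are the \emph{singular points} of $\F$.

The local generators span a line bundle, whose dual is denoted by $K_\F$. For $g\in K$, let $\dF g$ be the rational section of $K_\F$ given by $X\mapsto Xg$. If $\tau$ is the rational section with $\tau(D)=1$, then
\[
 Dg=f\iff \dF g=f\tau .
\]
The polar divisor of a rational function or section $\alpha$ is written $(\alpha)_\infty$, with $(0)_\infty=0$.

A curve with local equation $t$ is \emph{invariant} if $t$ divides $Xt$. Differentiating $t^nu$, where $u$ is a unit along the curve, gives the following.

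\begin{lemma}\label{lem:val}
Let $C$ be a curve and $g\in K^*$. If $v_C(g)\ge0$, then $v_C(\dF g)\ge 0$. If $C$ is invariant, then $v_C(\dF g)\ge v_C(g)$. If $C$ is not invariant and $v_C(g)\ne0$, then $v_C(\dF g)=v_C(g)-1$.
\end{lemma}

\begin{theorem}[Jouanolou \cite{jouanolou}]\label{thm:jou}
A foliation on a projective surface with infinitely many invariant curves has a nonconstant rational first integral. Hence $\F$ has finitely many invariant curves.
\end{theorem}

\subsection{Reduced singular points}\label{sec:reduced}

A singular point $P$ is \emph{reduced} if the eigenvalues $\lambda_1,\lambda_2$ of the linear part of $X$ at $P$ are not both zero and their ratio is not a positive rational number. Seidenberg's theorem \cite{seidenberg} says that after finitely many blow-ups of non-reduced singular points, all singular points are reduced. Blowing up a reduced singular point preserves this property \cite[Chapter 1]{brunella}.

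Let $P$ be a reduced singular point and put
\[
 \Lambda=\{(i,j)\in\Z^2: i\lambda_1+j\lambda_2=0\}.
\]
No element of $\Lambda$ has $ij<0$. So either $\Lambda=0$, or $\Lambda=\Z\,(p,q)$ with $p,q\ge0$ coprime. If $p,q>0$, we call $P$ a \emph{resonant saddle} and put $\kappa_P=\max\{p/q,q/p\}$.

By the Poincar\'e--Dulac theorem \cite[Section 4]{iy}, there are formal coordinates $\xi,\eta$ at $P$ in which $X$ has linear part $X_0=\lambda_1\xi\partial_\xi+\lambda_2\eta\partial_\eta$ and commutes with $X_0$. For $j\ge1$, neither $\eta^j\partial_\xi$ nor $\xi^j\partial_\eta$ commutes with $X_0$. Thus
\begin{equation}\label{eq:nf}
 X=A\,\xi\partial_\xi+B\,\eta\partial_\eta,\qquad A(0)=\lambda_1,\quad B(0)=\lambda_2,
\end{equation}
where $A,B\in k[[\xi,\eta]]$ involve only monomials with exponents in $\Lambda$. The \emph{Milnor number} of $P$ is $\mu_P=\dim_k k[[\xi,\eta]]/(\xi A,\eta B)<\infty$.

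Let $L\supset K$ be the fraction field of $k[[\xi,\eta]]$. For $s\in[0,1]$, let $w_s$ be the monomial valuation of $L$ with $w_s(\xi)=1-s$ and $w_s(\eta)=s$. Then $w_0=v_\xi$ and $w_1=v_\eta$ are the orders along the two axes. For a nonzero power series $h$, the value $w_s(h)$ is the minimum of $(1-s)i+sj$ over the finitely many vertices $(i,j)$ of its Newton polygon. Hence $s\mapsto w_s(h)$ is continuous on $[0,1]$ for all $h\in L^*$. For $0<s<1$, the operator $X-X_0$ strictly increases $w_s$.

\begin{lemma}\label{lem:branch}
Let $h\in k[[\xi,\eta]]$ be irreducible with $Xh=ch$, where $c\in k[[\xi,\eta]]$. Then $h$ equals $\xi$ or $\eta$ up to a unit.
\end{lemma}

\begin{proof}
Otherwise the Newton polygon of $h$ has a compact edge. The sum $h_0$ of the terms on this edge satisfies $X_0h_0=c(0)h_0$. So the endpoints of the edge differ by an element $(i,j)\in\Lambda$ with $ij<0$, which is impossible.
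\end{proof}

At a nonsingular point there are formal coordinates with $X=\partial_\eta$, and $\xi=0$ is the only invariant branch. So, once all singular points are reduced, the invariant curves have normal crossings and cross only at singular points of $\F$. Blowing up their nodes makes each of them smooth.

\begin{definition}
The surface $S$ is a \emph{reduced model} of $(K,D)$ if all singular points of $\F$ are reduced and all invariant curves are smooth.
\end{definition}

From now on, $S$ is a reduced model, $H$ is a very ample divisor on $S$, and $\Omega$ is the sum of all invariant curves. We put $\deg g=H\cdot(g)_\infty$ for $g\in K$.

\section{Degree bounds for antiderivatives in differential fields of transcendence degree two}

In this section, we bound the poles of $g\in K$ in terms of the poles of $\dF g$. By Lemma~\ref{lem:val}, only the invariant curves require work. We first study one point at a time, and then a whole connected component of $\Omega$.

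\subsection{Pole orders at a reduced singular point}

We keep the notation of Section~\ref{sec:reduced}. Embed $L$ in $k((\eta))((\xi))$, where $X$ still acts by \eqref{eq:nf} and does not decrease $v_\xi$. For $h=\sum c_{ij}\xi^i\eta^j$ in this field, let $\pi h$ be the sum of the terms with $(i,j)\in\Lambda$. The projection $\pi$ commutes with $\xi\partial_\xi$, with $\eta\partial_\eta$, and with multiplication by $A$ and $B$. Hence it commutes with $X$.

\begin{lemma}\label{lem:stop}
Let $g\in L$ and $a\ge0$ satisfy $v_\xi(Xg)\ge-a$. Then $v_\xi(g-\pi g)\ge-a$. If $P$ is not a resonant saddle, then $-v_\xi(g)\le a+\mu_P-1$.
\end{lemma}

\begin{proof}
Suppose $h=g-\pi g\ne0$, and let $c\,\xi^i\eta^j$ be its term with $(i,j)$ lexicographically smallest. The coefficient of $\xi^i\eta^j$ in $Xh$ is $(i\lambda_1+j\lambda_2)c\neq0$. Therefore
\[
 v_\xi(h)=v_\xi(Xh)=v_\xi(Xg-\pi Xg)\ge-a .
\]
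If $\Lambda=0$ or $\Lambda=\Z\,(0,1)$, then $v_\xi(\pi g)\ge0$, so $-v_\xi(g)\le a$.

Let $\Lambda=\Z\,(1,0)$. Then $A,B\in k[[\xi]]$, $B$ is a unit, and $\ord A=\mu_P-1$. Suppose $m=-v_\xi(g)>a$. Then $\pi g\in k((\xi))$ has order $-m\neq0$, so $\pi Xg=A\,\xi\partial_\xi(\pi g)$ has order $-m+\mu_P-1$. This order is at least $-a$, which gives the assertion.
\end{proof}

At a resonant saddle there is no such bound. Instead, a pole of high order along one axis forces a pole of proportional order along the other.

\begin{lemma}\label{lem:saddle}
Let $P$ be a resonant saddle and $z=\xi^p\eta^q$. Let $g\in L$ and $a\ge0$ satisfy
\[
 w_s(Xg)\ge-a\quad(0\le s\le1),\qquad -v_\xi(g)>\kappa_Pa .
\]
Then there is a polynomial $R$ over $k$, of degree $r\ge1$, such that $\rho=g-R(1/z)$ satisfies
\[
 v_\xi(\rho)\ge-\kappa_Pa,\qquad v_\eta(\rho)\ge-\kappa_Pa .
\]
Moreover, $-v_\xi(g)=rp$ and $-v_\eta(g)=rq$.
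\end{lemma}

\begin{proof}
Put $b=a/\min\{p,q\}$, so that $bp\le\kappa_Pa$ and $bq\le\kappa_Pa$. For $h\in L^*$, consider the continuous function
\[
 \psi_h(s)=-w_s(h)/w_s(z),\qquad 0\le s\le 1,
\]
and put $\psi_0=-\infty$. We first prove the following claim.
\begin{equation}\label{eq:claim}
 \text{If $\psi_{Xh}\le b$ on $[0,1]$ and $\psi_h(0)\le b$, then $\psi_h\le b$ on $[0,1]$.}
\end{equation}
We may assume $h=h_1/h_2$ with $h_1,h_2$ nonzero power series. For all but finitely many $s\in(0,1)$, each of $h_1,h_2$ has a single term of least $w_s$-value. Fix such an $s$, and let $(i,j)$ be the exponent of the quotient of these two terms. Then $w_s(h)=(1-s)i+sj$, and
\[
 \frac{Xh}{h}=\frac{Xh_1}{h_1}-\frac{Xh_2}{h_2}=i\lambda_1+j\lambda_2+\varepsilon,\qquad w_s(\varepsilon)>0 .
\]
If $\psi_h(s)>b$, then $w_s(Xh)>w_s(h)$. This forces $(i,j)\in\Lambda$, and so $\psi_h(s)\in\Z$. By continuity, $\psi_h$ takes integer values on the whole relatively open set $\{\psi_h>b\}$. If this set contained a point $s_0$, the level set $\{\psi_h=\psi_h(s_0)\}$ would be open and closed in $[0,1]$. It would then contain $0$, contrary to $\psi_h(0)\le b$. This proves \eqref{eq:claim}.

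Now $\pi g\in k((z))$. Let $R(1/z)$ be the sum of its terms with $v_\xi<-a$. By Lemma~\ref{lem:stop}, $\rho=g-R(1/z)$ has $v_\xi(\rho)\ge-a$. Since $-v_\xi(g)>\kappa_Pa\ge a$, the degree $r$ of $R$ satisfies $rp=-v_\xi(g)$ and $r>b$.

The element $X(R(1/z))=Xg-X\rho$ lies in $k((z))$ and has $v_\xi\ge-a$. So its order in $z$ is at least $-a/p\ge-b$, that is, $\psi_{X(R(1/z))}\le b$. Also $\psi_{Xg}\le b$, because $w_s(z)\ge\min\{p,q\}$. Hence $\psi_{X\rho}\le b$. As $\psi_\rho(0)\le a/p\le b$, claim \eqref{eq:claim} gives $v_\eta(\rho)\ge-bq\ge-\kappa_Pa$. Finally, $v_\eta(R(1/z))=-rq<-bq$, so $v_\eta(g)=-rq$.
\end{proof}

\begin{remark}
For first integrals, the ratio $p:q$ of the orders along the two axes is classical; see \cite{mm}. Lemma~\ref{lem:saddle} does not assume that $X$ has a formal first integral at $P$. This matters for the algorithm, since deciding the existence of one is the center problem.
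\end{remark}

\subsection{Pole orders along the invariant curves}

Let $\Gamma$ be a connected component of $\Omega$, viewed as a reduced projective scheme. We call $\Gamma$ \emph{periodic} if there is an effective divisor $Q=\sum m_CC$ with support $\Gamma$ such that $\OO_S(Q)|_\Gamma$ is trivial. In this case $Q\cdot C=0$ for all $C\subset\Gamma$, and hence, for rational numbers $t_C$,
\[
 \Big(\sum_C t_Cm_CC\Big)^2=-\sum_{\{C,C'\}}(t_C-t_{C'})^2\,m_Cm_{C'}\,C\cdot C'.
\]
Since $\Gamma$ is connected, every divisor supported on $\Gamma$ and orthogonal to all its components is proportional to $Q$. So the divisors $E$ supported on $\Gamma$ with $\OO_S(E)|_\Gamma$ trivial form an infinite cyclic group. We denote its effective generator by $Q_\Gamma$.

\begin{definition}\label{def:const}
To the reduced model $S$ we attach the following numbers:
\begin{enumerate}
\item $\kappa$ is the product of the $\kappa_P$ over all resonant saddles ($1$ if there is none);
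\item $\ell$ is the maximum of $\mu_P-1$ over all singular points ($0$ if there is none);
\item $\beta=\dim H^0(S,K_\F)+\dim H^1(S,\OO_S)$;
\item $\gamma$ is the largest coefficient occurring in any $Q_\Gamma$ ($0$ if no component is periodic).
\end{enumerate}
For $a\ge0$, put $N(a)=\max\{\kappa(2\kappa a+\ell),\ (2\beta+1)\gamma\}$.
\end{definition}

The next lemma is the global part of the argument. The dimension count in it is modeled on the Darboux--Jouanolou argument \cite{jouanolou} and its version for exponential factors \cite{clp}. Lifting polar parts along a divisor with torsion normal bundle is familiar from Ueda theory \cite{neeman}.

\begin{lemma}\label{lem:count}
Let $\Gamma$ be periodic, $Q_\Gamma=\sum q_CC$, and let $e,\nu$ be positive integers. Suppose $g\in K^*$ satisfies the following conditions.
\begin{enumerate}
\item For each $C\subset\Gamma$, we have $v_C(g)=-eq_C$ and $v_C(\dF g/g)\ge\nu q_C$.
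\item The rational section $g$ of $\OO_S(eQ_\Gamma)$ restricts to a regular nowhere vanishing section on the subscheme $W=\nu Q_\Gamma$.
\end{enumerate}
Then $\nu\le\beta$.
\end{lemma}

\begin{proof}
Choose a trivialization $\sigma_0$ of $\OO_S(Q_\Gamma)|_\Gamma$. The quotient $\sigma_0^e/g$ is a regular function on the connected reduced projective scheme $\Gamma$, so it is a nonzero constant. After rescaling, $\sigma_0^e=g|_\Gamma$. The $e$-th roots of $g|_W$ in $\OO_S(Q_\Gamma)|_W$ form a finite \'etale cover of $W$. It has the section $\sigma_0$ over $W_{\rm red}=\Gamma$, so it has a section over $W$. Thus there is a trivialization $\sigma$ of $\OO_S(Q_\Gamma)|_W$ with $\sigma^e=g|_W$.

For $C\subset\Gamma$, let $s_C\in K$ represent $\sigma$ at the generic point of $C$. Then $v_C(s_C)=-q_C$ and $s_C^e=g(1+\varepsilon)$ with $v_C(\varepsilon)\ge\nu q_C$. By condition 1 and Lemma~\ref{lem:val}, the section
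\[
 e\,\frac{\dF s_C}{s_C}=\frac{\dF g}{g}+\frac{\dF\varepsilon}{1+\varepsilon}
\]
has order at least $\nu q_C$ along $C$. Consequently,
\begin{equation}\label{eq:flat}
 v_C\big(\dF(s_C^i)\big)\ge(\nu-i)q_C\ge0\qquad(1\le i\le\nu).
\end{equation}

For $1\le i\le\nu$, the restriction of $\sigma^i$ to the subscheme $iQ_\Gamma\subset W$ is a global section $\pi_i$ of
\[
 \OO_S(iQ_\Gamma)|_{iQ_\Gamma}=\OO_S(iQ_\Gamma)/\OO_S\ \subset\ \OO_S(W)/\OO_S .
\]
The $\pi_i$ are linearly independent, because they have different pole orders. Let $\mathcal V\subset H^0(S,\OO_S(W))$ be the preimage of their span. The exact sequence
\[
 0\to k\to H^0(S,\OO_S(W))\to H^0(S,\OO_S(W)/\OO_S)\to H^1(S,\OO_S)
\]
gives $\dim\mathcal V\ge1+\nu-\dim H^1(S,\OO_S)$.

Let $G\in\mathcal V$. Along each $C\subset\Gamma$, the function $G$ differs from a linear combination of $s_C,\dots,s_C^\nu$ by a regular function. By \eqref{eq:flat}, $\dF G$ is regular along $C$. It is also regular along all other curves, since $G$ is. So $\dF$ maps $\mathcal V$ into $H^0(S,K_\F)$. Its kernel is $k$, the field of constants. Hence $\dim\mathcal V\le1+\dim H^0(S,K_\F)$, and the two inequalities give $\nu\le\beta$.
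\end{proof}

We can now prove the main bound.

\begin{theorem}\label{thm:pole}
Let $g\in K^*$ and suppose $H\cdot(\dF g)_\infty\le a$. Then $-v_C(g)\le N(a)$ for every invariant curve $C$.
\end{theorem}

\begin{proof}
Write $m_C=-v_C(g)$ and $M=2\kappa a+\ell$. Suppose that $m_{C_0}>\kappa M$ for an invariant curve $C_0$, and let $\Gamma$ be the connected component of $\Omega$ containing $C_0$. We must show that $m_{C_0}\le(2\beta+1)\gamma$.

The local lemmas apply at every singular point $P$. Indeed, let $h$ be a local equation of $(\dF g)_\infty$ at $P$. Since $H$ is very ample, $h$ has multiplicity at most $a$ at $P$, so $w_s(h)\le a$. As $h\,Xg$ is regular at $P$, we get $w_s(Xg)\ge-a$ for all $s\in[0,1]$. By Lemma~\ref{lem:branch}, an invariant curve $C$ through $P$ is one of the two axes. We may name the coordinates so that it is $\xi=0$, and then $v_\xi$ restricts to $v_C$ on $K$. Note also that $v_C(\dF g)\ge-a$ for every curve $C$.

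\smallskip
\emph{Step 1: $m_C>M$ for all $C\subset\Gamma$.} Join $C_0$ to $C$ by a chain $C_0,C_1,\dots,C_n=C$ of distinct invariant curves, and choose $P_i\in C_{i-1}\cap C_i$. The $P_i$ are singular points. They are distinct, because at most two invariant curves pass through any point. Suppose that $m_{C_{i-1}}>M$. Since $M\ge a+\ell$, Lemma~\ref{lem:stop} shows that $P_i$ is a resonant saddle. Since $M\ge\kappa a$, Lemma~\ref{lem:saddle} gives $m_{C_i}\ge m_{C_{i-1}}/\kappa_{P_i}$. By induction,
\[
 m_{C_i}\ge\frac{m_{C_0}}{\kappa_{P_1}\cdots\kappa_{P_i}}\ge\frac{m_{C_0}}{\kappa}>M .
\]

\emph{Step 2: the form of $g$ near $\Gamma$.} Put $Q=\sum_{C\subset\Gamma}m_CC$. We claim that at every point $P\in\Gamma$,
\begin{equation}\label{eq:local}
 g=R(1/z)+\rho,
\end{equation}
where $R$ is a polynomial of degree $r\geq1$, $z^r$ is a formal local equation of $Q$, and $\rho$ has order at least $-\kappa a$ along each branch of $\Gamma$ at $P$.

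Let $P$ be singular. By Step 1 and Lemma~\ref{lem:stop}, it is a resonant saddle, and Lemma~\ref{lem:saddle} applies. It remains to see that the second axis $\eta=0$ belongs to $\Gamma$. Since $v_\eta(g)=-rq<0$, the prime ideal $(\eta)\cap\OO_{S,P}$ is nonzero. It is not maximal and it is stable under $X$. So it defines an invariant curve through $P$, which lies in $\Gamma$.

Let $P$ be nonsingular. Take formal coordinates with $X=\partial_\eta$, so that $\Gamma$ is $\xi=0$, and expand $g=\sum_i g_i(\eta)\xi^i$. From $v_\xi(Xg)\ge-a$ we get $g_i\in k$ for $i<-a$. This gives \eqref{eq:local} with $z=\xi$.

\smallskip
\emph{Step 3: $g$ trivializes $\OO_S(Q)$ on $W_1=\sum_{C\subset\Gamma}\lceil m_C/2\rceil C$.} Let $P\in\Gamma$, and let $t,w\in\OO_{S,P}$ be local equations of $Q$ and $W_1$. Write $tg=h_1/h_2$, where $h_1,h_2\in\OO_{S,P}$ vanish on no component of $\Gamma$ through $P$. In \eqref{eq:local}, the element $\epsilon=tR(1/z)$ is a unit of $\widehat\OO_{S,P}$. Along the branch of a curve $C\subset\Gamma$, the element $t\rho$ has order at least $m_C-\kappa a>m_C/2$. Hence $w$ divides $h_1-\epsilon h_2=h_2t\rho$ in the factorial ring $\widehat\OO_{S,P}$.

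It follows that $(h_1,w)=(h_2,w)$ in $\widehat\OO_{S,P}$, and then in $\OO_{S,P}$ by faithful flatness. As $h_1$ and $h_2$ are not zero divisors modulo $w$, their quotient is a unit of $\OO_{S,P}/(w)$. These units agree with $tg$ at the generic points of $W_1$, and $W_1$ has no embedded points. So they glue to a nowhere vanishing section of $\OO_S(Q)|_{W_1}$.

\smallskip
\emph{Step 4: conclusion.} Since $\Gamma\subset W_1$, the component $\Gamma$ is periodic, and $Q=eQ_\Gamma$ for an integer $e\ge1$. Put $\nu=\lfloor e/2\rfloor$. Then $\nu Q_\Gamma\le W_1$, and for $C\subset\Gamma$,
\[
 v_C(\dF g/g)\ge m_C-a\ge m_C/2\ge\nu q_C .
\]
So either $\nu=0$ or Lemma~\ref{lem:count} applies. In both cases $\nu\le\beta$. Therefore $e\le2\beta+1$ and $m_{C_0}=eq_{C_0}\le(2\beta+1)\gamma$.
\end{proof}

\begin{corollary}\label{cor:linear}
Let $Dg=f$ with $f,g\in K$, and put $a=\deg f+H\cdot(\tau)_\infty$. Then
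\[
 \deg g\le a+(H\cdot\Omega)\,N(a).
\]
In particular, there is a constant $c$ such that $\deg g\le c\,(\deg Dg+1)$ for all $g\in K$.
\end{corollary}

\begin{proof}
We have $H\cdot(f\tau)_\infty\le a$. By Lemma~\ref{lem:val}, the non-invariant poles of $g$ contribute at most $a$ to $\deg g$. Theorem~\ref{thm:pole} bounds the others.
\end{proof}

The next example shows that the linear growth of $N(a)$ cannot be improved, and that the factor $c$ is needed.

\begin{example}\label{ex:hidden}
Let $K=k(x,y)$ and $D=(x-y)\partial_x+y\partial_y$. Since $D(x/y)=-1$ and $Dy=y$, the field $K$ is isomorphic to $k(t,e^t)$ and its constants are $k$. For $m\ge1$, a direct computation gives
\[
 Dg_m=\frac{m^{m+1}}{m!}\,x^m,\qquad\text{where}\quad g_m=y^m\sum_{i=0}^m\frac1{i!}\Big(\frac{mx}{y}\Big)^i .
\]
On $\mathbb P^1\times\mathbb P^1$, the curve $y=\infty$ is invariant. The function $g_m$ has a pole of order $m$ along it, while $Dg_m$ has none. So the pole order of $g$ along a curve is not bounded in terms of the pole order of $Dg$ along the same curve.

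Now fix $r\ge2$ and use the coordinates $x$ and $Y=y-x^r$. Then $D$ is still a polynomial vector field, $Dg_m$ is a polynomial of degree $m$, and $g_m$ is a polynomial of degree $rm$. Thus the total degree of $g$ is not bounded by that of $Dg$ plus a constant.
\end{example}

\section{Computation of elementary integrals over differential fields of transcendence degree two}

In this section, we reduce elementary integration over $K$ to a linear system over $k$. Theorem~\ref{thm:pole} will control the term $g$ in \eqref{eq:liouville}, so we begin with the logarithms.

\subsection{The logarithmic part}

For an effective divisor $\Delta$, let $\mathcal U_\Delta$ be the group of all $u\in K^*$ whose zeros and poles lie in the support of $\Delta+\Omega$. The quotient $\mathcal U_\Delta/k^*$ is free abelian of finite rank. The statement about the $u_i$ in the next lemma is the usual residue argument; compare \cite{bronstein07}.

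\begin{lemma}\label{lem:ansatz}
Let $(f\tau)_\infty\le\Delta$ and $N=\lfloor N(H\cdot\Delta)\rfloor$. Let $u_1,\dots,u_r\in\mathcal U_\Delta$ generate a subgroup of finite index in $\mathcal U_\Delta/k^*$. Then $f$ has an elementary integral if and only if
\[
 f=Dg+\sum_{i=1}^r c_i\frac{Du_i}{u_i}\qquad\text{with } c_i\in k,\quad g\in H^0\big(S,\OO_S(\Delta+N\Omega)\big).
\]
Moreover, $f\in DK$ if and only if this holds with all $c_i=0$.
\end{lemma}

\begin{proof}
Both conditions are clearly sufficient. Suppose that $f$ has an elementary integral. By Theorem~\ref{thm:liouville}, $f=Dg+\sum_j b_jD\tilde u_j/\tilde u_j$. After passing to a basis of the additive group generated by the $b_j$, we may assume that they are linearly independent over $\Q$.

Let $Z$ be a curve outside the support of $\Delta+\Omega$. It is not invariant, so by Lemma~\ref{lem:val} the section $\dF g$ is regular along $Z$ or has a pole of order at least two. The section $\sum_j b_j\dF\tilde u_j/\tilde u_j$ has a simple pole along $Z$ if $\sum_j b_jv_Z(\tilde u_j)\ne0$, and is regular otherwise. The sum of the two sections is $f\tau$, which is regular along $Z$. Hence $\sum_j b_jv_Z(\tilde u_j)=0$, and so $v_Z(\tilde u_j)=0$ for all $j$. Thus $\tilde u_j\in\mathcal U_\Delta$, and each $D\tilde u_j/\tilde u_j$ is a rational linear combination of the $Du_i/u_i$.

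It remains to bound $g$ in any relation $f=Dg+\sum_i c_iDu_i/u_i$. By Lemma~\ref{lem:val}, the poles of $\dF u_i/u_i$ are simple and lie on non-invariant components of $\Delta$. So $(\dF g)_\infty\le\Delta$. Lemma~\ref{lem:val} and Theorem~\ref{thm:pole} now give $(g)_\infty\le\Delta+N\Omega$.
\end{proof}

If $K=k(x,y)$, the $u_i$ are found by factoring polynomials. In general one has to find relations among divisor classes. We do this with heights, following the idea of \cite{masser,cs}.

\begin{lemma}\label{lem:units}
Let $k=\Qbar$. Given $S$, $\Omega$ and $\Delta$, one can compute $u_1,\dots,u_r$ as in Lemma~\ref{lem:ansatz}.
\end{lemma}

\begin{proof}
Among the divisors supported on $\Delta+\Omega$, let $\mathcal L$ be the lattice of principal ones. Let $\mathcal L_0\supset\mathcal L$ be the lattice of those orthogonal to $H$ and to all components of $\Delta+\Omega$. It is computable from intersection numbers. By the Hodge index theorem, each $E\in\mathcal L_0$ is numerically trivial, so a positive multiple of $E$ has its class in $\Pic^0(S)$.

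Choose a smooth curve $T\in|H|$ outside $\Delta+\Omega$. By Kodaira vanishing, the map $H^1(S,\OO_S)\to H^1(T,\OO_T)$ is injective, so $\Pic^0(S)\to\Jac(T)$ has finite kernel. Hence $E|_T$ is torsion if and only if a positive multiple of $E$ lies in $\mathcal L$. The N\'eron--Tate height is positive definite on $\Jac(T)(\Qbar)\otimes\mathbb R$. So its Gram matrix on a basis of $\mathcal L_0$ has rank $\rank\mathcal L_0-\rank\mathcal L$. The entries of this matrix can be computed to any prescribed precision; see, for example, \cite{bhm}.

We run two searches in parallel. The first enumerates the $E\in\mathcal L_0$ and computes $H^0(S,\OO_S(E))$. This space is nonzero exactly when $E$ is principal, and it then provides a function with divisor $-E$. Let $r_1$ be the rank of the principal divisors found so far. The second search increases the precision of the Gram matrix. Let $r_2$ be the size of the largest minor certified so far to be nonzero. At all times, $r_1\le\rank\mathcal L$ and $r_2\le\rank\mathcal L_0-\rank\mathcal L$, and eventually both are equalities. We stop when $r_1+r_2=\rank\mathcal L_0$ and return the functions found.
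\end{proof}

\subsection{An algorithm to compute elementary integrals}

Let $k=\Qbar$. The field $K$ is given as the function field of an affine surface $S_0$, and $D$ by its values on the coordinates. Any other model of $K$ is isomorphic to $S_0$ over a computable dense open set, whose complement contains finitely many curves. So the invariant curves of any model can be computed from those of $S_0$.

\begin{algorithm}[H]
\caption{\bf --- ElementaryIntegral$(K,D,\mathcal C,f_1,\dots,f_m)$}
\smallskip
\noindent{\bf Input:} $(K,D)$ with constants $\Qbar$, the list $\mathcal C$ of invariant curves on a smooth dense open subset of $S_0$, and $f_1,\dots,f_m\in K$.

\smallskip
\noindent{\bf Output:} A basis of the space of all $(a_1,\dots,a_m)\in\Qbar^m$ such that $\sum a_if_i$ has an elementary integral, with an integral for each basis vector.
\begin{enumerate}\itemsep0pt
\item Compute a reduced model $S$, a very ample divisor $H$, and $\Omega$.
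\item Compute $\kappa,\ell,\beta,\gamma$ of Definition~\ref{def:const}.
\item Let $\Delta$ be the least divisor with $\Delta\ge(f_i\tau)_\infty$ for all $i$. Set $N=\lfloor N(H\cdot\Delta)\rfloor$.
\item Compute $u_1,\dots,u_r$ by Lemma~\ref{lem:units}.
\item Compute a basis $g_1,\dots,g_n$ of $H^0(S,\OO_S(\Delta+N\Omega))$.
\item Find all constant solutions $(a,b,c)$ of
\[
 \sum_i a_if_i=\sum_j b_jDg_j+\sum_l c_l\frac{Du_l}{u_l}.
\]
\item Choose solutions whose $a$-parts form a basis of the space of all $a$-parts. Return these $a$-parts with the integrals $\sum_j b_jg_j+\sum_l c_l\log u_l$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:alg}
Algorithm 1 terminates and is correct. With the additional equations $c_l=0$, it computes all linear combinations of the $f_i$ that have an antiderivative in $K$. Consequently, for every finitely generated differential field $K$ of transcendence degree two over its field of constants $\Qbar$, there is an algorithm that decides whether a given element $f$, algebraic over $K$, has an elementary integral over $K(f)$.
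\end{theorem}

\begin{proof}
Correctness follows from Lemma~\ref{lem:ansatz}, applied to $f=\sum a_if_i$. We check that each step is effective.

Step 1 uses resolution of surface singularities and the blow-ups of Section~\ref{sec:reduced}. The eigenvalues at a singular point are algebraic numbers, so we can decide whether their ratio is rational and find it. This also gives $\kappa$. Milnor numbers, intersection numbers and the cohomology of line bundles are computable by Gr\"obner bases. This gives $\ell$, $\beta$, and Steps 3 and 5. Step 4 is Lemma~\ref{lem:units}, and Steps 6 and 7 are linear algebra.

For $\gamma$, consider a connected component $\Gamma$ of $\Omega$. If the kernel of its intersection matrix is not spanned by a vector with positive entries, then $\Gamma$ is not periodic. Otherwise, let $Q_0$ be the primitive positive integer vector in the kernel. Then $\Gamma$ is periodic if and only if $\OO_S(Q_0)|_\Gamma$ has finite order $e_0$, and in that case $Q_\Gamma=e_0Q_0$. On each smooth curve $C\subset\Gamma$, we decide whether $\OO_S(Q_0)|_C$ is torsion and find its order. This is the classical torsion test in the integration of algebraic functions \cite{risch70,trager}. If one of these bundles is not torsion, then $\Gamma$ is not periodic. Otherwise, let $e_1$ be the least common multiple of their orders, and trivialize $\OO_S(e_1Q_0)$ on each $C$. Comparing the trivializations at the nodes along a basis of cycles of the dual graph of $\Gamma$ gives finitely many elements of $\Qbar^*$. The bundle is torsion on $\Gamma$ if and only if they are all roots of unity. Then $e_0$ is $e_1$ times the least common multiple of their orders.

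For the last assertion, fix $K$. By Theorem~\ref{thm:jou}, the list $\mathcal C$ is finite, so it can be stored in the algorithm. The constants of $K(f)$ are algebraic over those of $K$, so they are $\Qbar$. A model of $K(f)$ is finite and \'etale over a dense open subset of $S_0$. Over this subset, its invariant curves are the components of the preimages of the invariant curves of $S_0$. So the list for $K(f)$ can be computed from $\mathcal C$, and Algorithm 1 applies.
\end{proof}

\begin{remark}
The list $\mathcal C$ can be found from the equation in several cases. For a foliation of degree $d$ on $\mathbb P^2$ without dicritical singularities, invariant curves have degree at most $d+2$ \cite{carnicer}, so undetermined coefficients suffice. For an autonomous equation $P(y,y')=0$, a nonconstant algebraic solution $y(x)$ would give infinitely many solutions $y(x+c)$, contrary to Theorem~\ref{thm:jou}. So only the constant solutions occur.
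\end{remark}

We illustrate the algorithm on a case whose answer is known \cite{ckllm}.

\begin{example}
Let $K=\Qbar(x,\wp,\wp')$ with $D=d/dx$, where $\wp$ has algebraic invariants and $E$ is the corresponding elliptic curve, with origin $O$. On $S=E\times\mathbb P^1$, the vector field $D$ is regular and has no zero. So $S$ is a reduced model and $K_\F$ is trivial. The only invariant curve is $\Omega=\{x=\infty\}$, and it is periodic with $Q_\Omega=\Omega$. Thus $\kappa=1$, $\ell=0$, $\beta=2$, $\gamma=1$, and $N(a)=\max\{2a,5\}$. The function $g=x$, for which $a=0$, shows that the second term of $N(a)$ cannot be omitted.

Take $f=\wp$. Then $\Delta=2(\{O\}\times\mathbb P^1)$ and $\mathcal U_\Delta=\Qbar^*$, so no logarithm occurs. Step 6 asks for polynomials $R_0,R_1$ of degree at most $N$ with $D(R_0(x)+R_1(x)\wp)=\wp$. The coefficient of $\wp'$ gives $R_1=0$, and then there is no solution. Hence $\wp$ has no elementary integral over $K$.
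\end{example}

\subsection{The case of planar vector fields}

Let $K=k(x,y)$. Multiplying $D$ and $f$ by the same element of $K^*$ does not change \eqref{eq:liouville}. So we may assume that $D=A_1\partial_x+A_2\partial_y$, where $A_1,A_2$ are coprime polynomials of degree at most $d$. The invariant curves of the affine plane are given by the irreducible \emph{Darboux polynomials} $h_1,\dots,h_s$, that is, those with $h_i\mid Dh_i$. Put $h=h_1\cdots h_s$. The Risch--Norman ansatz now takes the following complete form.

\begin{theorem}\label{thm:plane}
There is a positive integer $c$, computable from $D$ and $h$ when $k=\Qbar$, with the following property. Let $f=U/V$, where $U,V\in k[x,y]$ have degree at most $n\ge1$, and let $V_j$ be the irreducible factors of $V$. If $f$ has an elementary integral, then it has one of the form
\[
 \frac{G}{V h^{cn}}+\sum_i a_i\log h_i+\sum_j b_j\log V_j,
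\]
where $a_i,b_j\in k$ and $G$ is a polynomial of total degree at most $n+cn(1+\deg h)$. For fixed $D$, once $V$ is factored, elementary integrability is decided with $O(n^6)$ arithmetic operations in $k$.
\end{theorem}

\begin{proof}
Take a reduced model $S$ obtained by blowing up $\mathbb P^2$, and let $H_0$ be the pullback of a line. The polar divisor of $f$ on $S$ is contained in the pullback of a plane divisor of degree $n$. So $\Delta=(f\tau)_\infty$ satisfies $H\cdot\Delta\le n\,H\cdot H_0+H\cdot(\tau)_\infty$. Hence we can choose $c$, independent of $f$ and $n$, with $H\cdot\Delta+N(H\cdot\Delta)\le cn$.

Apply Lemma~\ref{lem:ansatz}. In the affine plane, $D$ is a local generator, so the poles of $f\tau$ there are those of $f$. Thus each $u_i$ is a constant times a product of powers of the $h_i$ and $V_j$, and $G=Vh^{cn}g$ is a polynomial. The pole order of $g$ along the line at infinity is at most $cn$, which gives the bound for the degree of $G$.

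After multiplication by $V^2h^{cn}$, the condition on $G,a_i,b_j$ reads
\[
 UVh^{cn}=V\,DG-G\,DV-cn\,VG\frac{Dh}{h}+V^2h^{cn}\Big(\sum_i a_i\frac{Dh_i}{h_i}+\sum_j b_j\frac{DV_j}{V_j}\Big).
\]
This is an identity between polynomials of degree $O(n)$. It is a linear system with $O(n^2)$ equations and $O(n^2)$ unknowns, which can be formed and solved with $O(n^6)$ operations.
\end{proof}

We finish by showing that the list of invariant curves can hardly be avoided in the parametric problem.

\begin{proposition}\label{prop:converse}
Let $f_1,\dots,f_m$ be a basis of the space of polynomials of degree less than $d$ that have an elementary integral. Choose any representation \eqref{eq:liouville} of each $f_j$, and let $\theta_j=dg+\sum_i c_i\,du_i/u_i$ be the corresponding rational $1$-form. Then every $h_i$, with at most one exception, defines a pole of some $\theta_j$.
\end{proposition}

\begin{proof}
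The polynomial $Dh_i/h_i$ has degree less than $d$ and has the integral $\log h_i$. So $Dh_i/h_i=\sum_j a_{ij}f_j$ with $a_{ij}\in k$. The form $\omega_i=dh_i/h_i-\sum_j a_{ij}\theta_j$ is closed and satisfies $\omega_i(D)=0$.

Suppose that neither $h_1$ nor $h_2$ defines a pole of any $\theta_j$. Then $\omega_1$ has a pole along $h_1=0$ but not along $h_2=0$, and the reverse holds for $\omega_2$. Both forms are nonzero and annihilate $D$, so $\omega_1=\varphi\,\omega_2$ with $\varphi\in K\setminus k$. Since both are closed, $d\varphi\wedge\omega_2=0$, and therefore $D\varphi=0$. This contradicts the assumption on the constants.
\end{proof}

\section{Conclusion}

We have bounded the pole orders of antiderivatives along all invariant curves of a differential field of transcendence degree two over its constants. The bound is linear in the degree of the integrand, and this order of growth is optimal. With Liouville's theorem, it shows that integration in finite terms is decidable over each such field with constants $\Qbar$. For planar vector fields, it turns the Risch--Norman method into a decision procedure once the Darboux polynomials are known.

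Two questions remain. The first is to compute the list of invariant curves from the equation, which would make Algorithm 1 uniform in the equation alone. An algorithm deciding whether a plane foliation has a rational first integral has recently been given \cite{poincare}, but it does not bound invariant curves in the absence of such an integral. The second is whether Corollary~\ref{cor:linear} holds in every transcendence degree. Our proof uses Seidenberg's theorem and the fact that at most two invariant curves meet at a point, so it does not extend directly.

\end{document}
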